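\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hs}{H_{\mathrm{sing}}}
\newcommand{\dss}{d_{\mathrm{ss}}}
\newcommand{\dst}{d_{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}

\title[Optimal bounds for the semistability of hypersurfaces]{Optimal bounds for the semistability of singular projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H\subset\PP^N_k$ be a singular hypersurface of degree $d$, with maximal multiplicity $\delta$ and singular locus of dimension $s$. We prove that $H$ is stable when $d\geq(\delta-1)(s+2)+3$. For reduced hypersurfaces, this bound is optimal for all $N$, $s$ and $\delta$, in every characteristic. We also find the exact thresholds for non-reduced hypersurfaces, and for those whose projective tangent cones at the points of multiplicity $\delta$ are not cones. This gives the optimal form of both parts of a theorem of Mordant, and improves on a later bound of He. The proof combines Benoist's inequalities with an estimate for multiplicities along a line, applied to $H$ and to its tangent cones.
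\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{} We work over an algebraically closed field $k$ of any characteristic. Let $N\geq1$ and $d\geq2$, and let $H\subset\PP^N_k$ be the effective divisor cut out by a nonzero form $F$ of degree $d$. We call $H$ (semi)stable when $[F]$ is (semi)stable under $\SL_{N+1,k}$. We write $\delta$ for the largest multiplicity of a point of $H$, and $s$ for the dimension of the singular locus $\Hs$, with $s=-1$ if $H$ is smooth.

Mordant \cite[Theorem 1.1]{Mordant} proved that $H$ is semistable if $d\geq\delta\min(N+1,s+3)$, and stable if this inequality is strict. He also showed that the factor $\delta$ can be lowered to $\delta-1$ under the following hypothesis.

\begin{itemize}
\item[(NC)] We have $N\geq2$, and at each point $P$ of multiplicity $\delta$, the projective tangent cone $\PP(C_PH)\subset\PP^{N-1}_k$ is not a cone. In other words, this hypersurface of degree $\delta$ has no point of multiplicity $\delta$.
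\end{itemize}

In this note we replace both bounds by the best possible ones.

\begin{theorem}\label{Main}
Assume that $H$ is singular.
\begin{enumerate}
\item Put $d_1:=(\delta-1)(s+2)+3$. Then $H$ is stable if $d\geq d_1$. More precisely, $H$ is semistable if $d\geq\dss$ and stable if $d\geq\dst$, where these integers are as follows.
\[
\begin{array}{l|c|c}
 & \dss & \dst\\ \hline
s\leq N-2 & d_1 & d_1\\
s=N-1,\ N\geq2 & d_1-1 & d_1-1\\
N=1 & d_1-1 & d_1
\end{array}
\]
\item Assume \textup{(NC)}, and put $d_2:=(\delta-2)(s+2)+3$. Put $\delta^*:=6$ if $N=3$, and $\delta^*:=4$ if $N\geq4$. Then $H$ is semistable if $d\geq\dss$ and stable if $d\geq\dst$, where now these integers are as follows.
\[
\begin{array}{l|c|c}
 & \dss & \dst\\ \hline
N\geq3,\ s\leq N-2,\ s\neq1 & d_2 & d_2\\
N\geq3,\ s=1,\ \delta<\delta^* & d_2 & d_2\\
N\geq3,\ s=1,\ \delta=\delta^* & d_2 & d_2+1\\
N\geq3,\ s=1,\ \delta>\delta^* & d_2+1 & d_2+1\\
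N\geq3,\ s=N-1 & d_2-1 & d_2-1\\
N=2,\ s=0,\ \delta\geq3 & d_2+1 & d_2+1\\
N=2,\ \text{and } s=1 \text{ or } \delta=2 & d_2 & d_2+1
\end{array}
\]
\end{enumerate}
\end{theorem}

If $\delta=2$ and $s=N-1\geq1$, then $H=2H'$ with $H'$ smooth, and $H$ is (semi)stable exactly when $H'$ is. Apart from this classical case, all the thresholds above are exact.

\begin{theorem}\label{Sharp}
Fix $k$, and integers $N\geq1$, $0\leq s\leq N-1$ and $\delta\geq2$. Consider the hypersurfaces of $\PP^N_k$ with maximal multiplicity exactly $\delta$ and singular locus of dimension exactly $s$.
\begin{enumerate}
\item Exclude the case where $\delta=2$ and $s=N-1\geq1$, and take $\dss$ and $\dst$ from the first table. In every degree $d$ with $\delta\leq d<\dss$ (resp. $\delta\leq d<\dst$), one of these hypersurfaces is not semistable (resp. not stable).
\item Suppose that one of these hypersurfaces satisfies \textup{(NC)}, and take $\dss$ and $\dst$ from the second table. Then one of them, of degree $\dss-1$ (resp. $\dst-1$), satisfies \textup{(NC)} and is not semistable (resp. not stable).
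\end{enumerate}
\end{theorem}

\subsection{} Here are some consequences and complements.

\subsubsection{} A hypersurface whose singular points are all double is stable when $d\geq s+5$. A hypersurface of $\PP^N_k$, $N\geq3$, with isolated singularities satisfying (NC) is stable when $d\geq2\delta-1$. In these two situations, the stability bounds of \cite{Mordant} are $2s+7$ (for reduced $H$) and $3\delta-2$.

\subsubsection{} When $\delta\geq4$, we have $d_1\leq(\delta-1)(s+3)$. For reduced hypersurfaces with $\delta\geq4$, the second bound of Mordant therefore holds without the hypothesis (NC).

\subsubsection{} For isolated singularities, the method also takes into account the singularities of the tangent cones. If $P$ is a singular point of $H$, let $\delta_P$ be its multiplicity, and let $\rho_P$ be the codimension in $T_P\PP^N_k$ of the singular locus of the affine tangent cone $C_PH$. Thus $\rho_P=N$ at an ordinary multiple point. At a double point in characteristic $\neq2$, the integer $\rho_P$ is the rank of the Hessian.

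\begin{theorem}\label{Isol}
Assume that $N\geq2$, $d\geq3$ and $s=0$. Suppose that each singular point $P$ satisfies at least one of the inequalities
\begin{align}
\rho_P\,(d-2)(d-\delta_P)&\geq(d-1)\,\delta_P,\label{isolA}\\
\rho_P\,d&\geq(N+1)\,\delta_P.\label{isolB}
\end{align}
Then $H$ is semistable. If each singular point satisfies one of them strictly, then $H$ is stable.
\end{theorem}

Condition \eqref{isolA} does not involve $N$, and it is optimal when $N\geq2\rho_P$; see \ref{SharpIsol}. For example, in any dimension, a cubic whose singularities are isolated double points of rank at least $5$ is stable. So is a quartic whose singularities are isolated double points of rank at least $2$.

\subsection{} The closest earlier result, besides \cite{Mordant}, is due to He \cite[Theorem 2.1]{He}, who works over $\mathbb C$. For a reduced singular hypersurface, his stability condition $\delta<d(d-2)/((s+2)d-(s+3))$ amounts to
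\[
d\geq\delta(s+2)+1=d_1+s.
\]
For non-reduced hypersurfaces he obtains the same bound as Mordant. Thus the case $s=0$, $N\geq2$ of Theorem \ref{Main} (1) is due to He, who also proved its sharpness for $\delta=2$.

A few other special cases were known. The case $N=1$ is classical \cite[Chapter 4]{MFK}. In Part (2), the case $\delta=2$ is in \cite{Mordant} and \cite{He}, the case $N=2$, $s=1$ is in \cite{Mordant}, and normal quintic surfaces are covered by Gallardo \cite{Gallardo}.

Other criteria use finer invariants of the singularities. Lee \cite{Lee} and Okawa \cite{Okawa} use the log canonical threshold, and Park \cite{Park} uses the minimal exponent. Over $\mathbb C$, the criterion \eqref{isolB} follows from Park's theorem and \cite[Theorem E]{MP}; for double points of cubics and quartics it is also in \cite{He}. The Appendix gives hypersurfaces to which Theorem \ref{Main} applies while these criteria do not.

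As in \cite{Mordant}, we apply the Hilbert--Mumford criterion (Section \ref{secHM}), and we control the singular locus by an estimate of Benoist \cite[Lemme 3.2]{Benoist} (Section \ref{secB}). The proofs in \cite{Mordant} and \cite{He} look at the multiplicity of $H$ at a single point of the flag attached to a one-parameter subgroup. We look instead at the whole line of this flag, and then do the same inside the tangent cones. Theorems \ref{Main} and \ref{Isol} are proved in Section \ref{secProof}, and Theorem \ref{Sharp} in Section \ref{secEx}.

\section{The Hilbert--Mumford criterion and multiplicities}\label{secHM}

\subsection{Admissible weights} Choose homogeneous coordinates $X_0,\dots,X_N$. A vector $a=(a_0,\dots,a_N)\in\Q^{N+1}$ assigns the weight $\sum m_ia_i$ to the monomial $\prod X_i^{m_i}$. We say that $a$ is \emph{admissible} for $F$ if every monomial of $F$ has non-negative weight, and that $a$ is \emph{ordered} if $a_0\geq\dots\geq a_N$. We put
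\[
\Sigma(a):=a_0+\dots+a_N,\qquad a_i^+:=\max(a_i,0).
\]

\begin{proposition}\label{HM}
The hypersurface $H$ is semistable (resp. stable) if and only if $\Sigma(a)\geq0$ (resp. $\Sigma(a)>0$) for every system of coordinates and every non-constant admissible vector $a$.
\end{proposition}

\begin{proof}
We use the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}. It says that $H$ fails to be semistable (resp. stable) if and only if, in some coordinates, a nonzero $r\in\Z^{N+1}$ with $\Sigma(r)=0$ gives positive (resp. non-negative) weight to all the monomials of $F$. Given $r$, take $a_i=r_i-t$ with $t>0$ small (resp. $t=0$). Given $a$ with $\Sigma(a)<0$ (resp. $\leq0$), take for $r$ a positive multiple of $(a_i-\Sigma(a)/(N+1))_i$.
\end{proof}

By permuting the coordinates, it is enough to test ordered vectors.

\subsection{Some lower bounds on the weights} Let $a$ be an ordered admissible vector. Put
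\[
P_0:=[0:\dots:0:1],\qquad L:=(X_0=\dots=X_{N-2}=0).
\]
Part (1) of the next proposition is standard. Part (2) is the source of our improvement.

\begin{proposition}\label{Mult}
Let $m$ be an integer with $1\leq m<d$.
\begin{enumerate}
\item If $H$ has multiplicity at most $m$ at $P_0$, then
\begin{equation}\label{point}
ma_0+(d-m)a_N\geq0.
\end{equation}
In particular, $a_0>0$ if $a$ is not constant.
\item If $N\geq2$ and $H$ has multiplicity at most $m$ at every point of the line $L$, then
\begin{equation}\label{line}
(m-1)a_0+a_1+(d-m)a_{N-1}\geq0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), some monomial of $F$ is divisible by $X_N^{d-m}$. Its weight is at most the left-hand side of \eqref{point}.

For (2), suppose that \eqref{line} fails. Write a monomial of $F$ as $X_{i_1}\cdots X_{i_d}$ with $i_1\leq\dots\leq i_d$. We cannot have both $i_m\geq1$ and $i_{m+1}\geq N-1$, since the weight would then be negative. Hence
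\[
F\equiv X_0^m\,G(X_{N-1},X_N)\pmod{(X_0,\dots,X_{N-2})^{m+1}}
\]
for a binary form $G$ of degree $d-m\geq1$, possibly zero. This form vanishes at some point of $L$. There $H$ has multiplicity at least $m+1$, a contradiction.
\end{proof}

These bounds can be applied to the tangent cone. Suppose that $H$ has multiplicity $m\geq1$ at $P_0$. Let $f(X_0,\dots,X_{N-1})$ be the coefficient of $X_N^{d-m}$ in $F$. It has degree $m$ and defines $\PP(C_{P_0}H)$. The vector $b\in\Q^N$ given by
\begin{equation}\label{defb}
b_i:=a_i+\frac{d-m}{m}\,a_N\qquad(0\leq i\leq N-1)
\end{equation}
is ordered and admissible for $f$.

\begin{proposition}\label{NCprop}
Assume \textup{(NC)} and $2\leq\delta<d$, and put $D:=d-\delta$. Then
\begin{equation}\label{nc1}
(\delta-1)a_0+a_{N-1}+Da_N\geq0.
\end{equation}
If $N\geq3$, then
\begin{equation}\label{nc2}
(\delta-2)a_0+a_1+a_{N-2}+Da_{N-1}\geq0.
\end{equation}
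If $N\geq3$ and $P_0$ has multiplicity $\delta$, then
\begin{equation}\label{nc3}
(\delta-2)a_0+a_1+a_{N-2}+Da_N\geq0.
\end{equation}
\end{proposition}

Inequality \eqref{nc1} is essentially \cite[Proposition 2.3 (4)]{Mordant}.

\begin{proof}
Suppose first that $P_0$ has multiplicity $\delta$. By (NC), all the points of $(f=0)$ have multiplicity at most $\delta-1$. Apply Proposition \ref{Mult} to $f$ and $b$, with $m=\delta-1$. We obtain $(\delta-1)b_0+b_{N-1}\geq0$ and, if $N\geq3$, also $(\delta-2)b_0+b_1+b_{N-2}\geq0$. These are \eqref{nc1} and \eqref{nc3}. If $P_0$ has smaller multiplicity, \eqref{nc1} follows from \eqref{point} with $m=\delta-1$, because $a_{N-1}\geq a_N$.

It remains to prove \eqref{nc2}. If no point of $L$ has multiplicity $\delta$, it follows from \eqref{line} with $m=\delta-1$, because $a_{N-2}\geq a_{N-1}$. Otherwise, let $Q\in L$ have multiplicity $\delta$. The vector $a':=(a_0,\dots,a_{N-1},a_{N-1})$ is admissible, and it remains so after any linear change of the coordinates $X_{N-1},X_N$. Such a change moves $Q$ to $P_0$. Then \eqref{nc3} for $a'$ is \eqref{nc2} for $a$.
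\end{proof}

\section{Weights and the singular locus: Benoist's inequalities}\label{secB}

We keep an ordered admissible vector $a$, and we put
\[
c:=N-s,\qquad\kappa:=\frac{d-2}{d-1}.
\]
The following statement is a form of \cite[Lemme 3.2]{Benoist}; see also \cite[Corollary 3.4]{Mordant}. We include the short proof.

\begin{proposition}[Benoist]\label{Ben}
For all integers $u,v\geq0$ with $u+v=c-1$, we have
\[
a_u+(d-1)a_v\geq0.
\]
\end{proposition}

\begin{proof}
If $u\leq v$, then $a_v+(d-1)a_u\geq a_u+(d-1)a_v$. So we may assume $u\leq v$. Suppose that the inequality fails. Then $F$ has no monomial $X_iM$ with $i\geq u$ and $M$ a monomial in $X_v,\dots,X_N$. Hence $F$, and its derivatives $\partial F/\partial X_i$ for $i\geq u$, vanish on the subspace $(X_0=\dots=X_{v-1}=0)$. The common zeros in this subspace of the $u$ remaining derivatives are singular points of $H$. They form a set of dimension at least $N-v-u=s+1$, which is impossible.
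\end{proof}

Both \cite{Mordant} and \cite{He} add up these inequalities, and He retains a surplus $\kappa a_0$. We shall need the surplus of every positive weight.

\begin{corollary}\label{Sum}
For every integer $j$ with $0\leq j\leq(c-1)/2$, we have
\[
\sum_{i=j}^{c-1-j}a_i\ \geq\ \kappa\sum_{i=j}^{c-1-j}a_i^+.
\]
\end{corollary}

\begin{proof}
We have $a_i\geq a_i^+-a_{c-1-i}^+/(d-1)$. This is clear if $a_i\geq0$, and it follows from Proposition \ref{Ben} if $a_i<0$. Now sum over $i$.
\end{proof}

We shall also use the elementary inequality
\begin{equation}\label{kap}
(d-m)\,\kappa>d-m-1\qquad(2\leq m<d).
\end{equation}

\section{Proof of Theorem \ref{Main} and variants}\label{secProof}

In this section $H$ is singular, $a$ is a non-constant ordered admissible vector, and $\Sigma:=\Sigma(a)$. By Proposition \ref{HM}, we have to show that $\Sigma$ is non-negative, or positive. All the degree conditions of Theorem \ref{Main} imply $d>\delta$, so that $a_0>0$ by Proposition \ref{Mult} (1).

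\subsection{A numerical lemma} Let $N\geq2$, and let $m$ be an integer with $2\leq m<d$. Put
\[
\xi_i:=(m-1)a_0+a_1+(d-m)a_i\quad(1\leq i\leq N-1),\qquad\xi_N:=ma_0+(d-m)a_N.
\]
Note that $\xi_1\geq\dots\geq\xi_{N-1}$.

\begin{lemma}\label{Num}
Assume $a_0>0$. Then $\Sigma>0$ in each of the following cases:
\begin{itemize}
\item[(i)] $c\geq2$, $d\geq(m-1)(s+2)+3$, and $\xi_c+\dots+\xi_N\geq0$;
\item[(ii)] $c=1$, $d\geq(m-1)(s+2)+2$, and $\xi_1+\dots+\xi_N\geq\dfrac{s}{d-m+1}\,\xi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M:=m+s(m-1)$. There are $s$ indices $i$ with $c\leq i\leq N-1$, so
\[
(d-m)\Sigma=(d-m)(a_0+\dots+a_{c-1})-Ma_0-sa_1+(\xi_c+\dots+\xi_N).
\]
In case (i), we have $d-m-1\geq M\geq s$. Corollary \ref{Sum} and \eqref{kap} then give
\[
(d-m)\Sigma\geq\big((d-m)\kappa-M\big)a_0+\big((d-m)\kappa-s\big)a_1^+>0.
\]
In case (ii), we have $d-m\geq M$ and $s=N-1\geq1$. Since $\xi_1=(m-1)a_0+(d-m+1)a_1$, we get
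\[
(d-m)\Sigma\geq-sa_1+\frac{s}{d-m+1}\,\xi_1=\frac{s(m-1)}{d-m+1}\,a_0>0.\qedhere
\]
\end{proof}

\subsection{Proof of Part (1)} If $N=1$, then \eqref{point} gives $(d-\delta)\Sigma\geq(d-2\delta)a_0$. As $d_1-1=2\delta$, this proves the last row of the table.

If $N\geq2$, take $m=\delta$. By Proposition \ref{Mult}, all the $\xi_i$ are non-negative. Moreover $s\leq d-\delta+1$. The two cases of Lemma \ref{Num} therefore give the first two rows. \qed

\subsection{Proof of Theorem \ref{Isol}} Here $c=N$. If $a_N\geq0$, then $\Sigma>0$. We may thus rescale $a$ so that $a_N=-1$. If $a_{N-1}=-1$ and $L$ contains a singular point of $H$, we change the coordinates $X_{N-1},X_N$ so that $P_0$ is singular. This preserves admissibility.

Suppose that $P_0$ is singular, and put $m:=\delta_{P_0}$ and $\rho:=\rho_{P_0}$. The singular locus of $(f=0)\subset\PP^{N-1}_k$ has dimension $N-1-\rho$. Corollary \ref{Sum}, applied to $f$ and to the vector \eqref{defb}, gives $b_0+\dots+b_{\rho-1}\geq0$. That is,
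\[
a_0+\dots+a_{\rho-1}\geq\rho\,\frac{d-m}{m}.
\]
Corollary \ref{Sum} for $F$ now gives $\Sigma\geq\kappa\rho(d-m)/m-1$. The inequalities $a_i\geq-1$ for $i\geq\rho$ give $\Sigma\geq\rho d/m-(N+1)$. These two bounds yield the required conclusion under \eqref{isolA} and \eqref{isolB} respectively.

Suppose that $P_0$ is not a singular point of $H$. Then $a_0\geq d-1$ by \eqref{point}, and hence
\[
\Sigma\geq\kappa(a_0+a_1^+)-1\geq d-3\geq0.
\]
Assume that $\Sigma=0$. Then $d=3$, $a_0=2$ and $a_1\leq0$. Proposition \ref{Ben} forces $a_i=0$ for $1\leq i\leq N-2$, so $a_{N-1}=-1$. By our choice of coordinates, $L$ contains no singular point. Then \eqref{line} with $m=1$ gives $a_1\geq2$, a contradiction. So $\Sigma>0$. \qed

\subsection{Proof of Part (2)}

\subsubsection{Preliminary remarks}\label{prelim}
Suppose that $\delta=2$. A quadric which is not a cone is smooth, so all the singular points are ordinary double points. They are isolated, so $s=0$ and $d_2=3$. For $d\geq3$, inequality \eqref{isolB} reads $Nd\geq2(N+1)$. It holds, and it is strict unless $(N,d)=(2,3)$. Theorem \ref{Isol} thus settles this case.

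From now on $\delta\geq3$. We note that \emph{if $N\geq3$ and $s=N-1$, then $\delta\geq4$}. Indeed, write $H=2A+A'$ with $A$ and $A'$ effective and $A\neq0$. If $\delta=3$, then $A'\neq0$. At a point of $A\cap A'$, the tangent cone has an equation $\ell^2\ell'$ with $\ell$ and $\ell'$ linear, which contradicts (NC).

We put $\nu:=\delta-2\geq1$ and $D:=d-\delta\geq1$. Since $a_{N-1}\geq a_N$, we have $a_{N-1}+Da_N\leq\frac{D+1}{2}(a_{N-1}+a_N)$. So \eqref{nc1} implies
\begin{equation}\label{lasttwo}
a_{N-1}+a_N\geq-\frac{2(\nu+1)}{D+1}\,a_0.
\end{equation}

\subsubsection{The case $N=2$}
If $s=1$, then $d_2=3\nu+3$, and \eqref{lasttwo} gives $(D+1)\Sigma\geq(d-d_2)a_0$, as required.

If $s=0$ and $d\geq d_2+1$, then $D-1\geq\nu+1$. By Corollary \ref{Sum}, \eqref{nc1} and \eqref{kap},
\[
D\Sigma\geq D\kappa\,(a_0+a_1^+)-(\nu+1)a_0-a_1^+>0.
\]

\subsubsection{The case $N\geq3$, $s=0$}
Here $d\geq d_2$ means $D\geq\nu+1$. If $P_0$ has multiplicity less than $\delta$, we apply \eqref{point} and Lemma \ref{Num} (i) with $m=\delta-1$.

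Suppose that $P_0$ has multiplicity $\delta$. We have
\[
a_0+\dots+a_{N-1}\geq\kappa a_0+\tfrac12\,(a_1^++a_{N-2}^+).
\]
For $N\geq4$, this follows from Corollary \ref{Sum}, since $\kappa\geq1/2$. For $N=3$, Proposition \ref{Ben} gives $a_0+a_2\geq\kappa a_0$ and $a_1\geq0$, which suffices. Together with \eqref{nc3} and \eqref{kap}, this gives
\[
D\Sigma\geq(D\kappa-\nu)\,a_0+(D/2-1)(a_1^++a_{N-2}^+)>0.
\]

\subsubsection{The case $N\geq3$, $s\geq2$}
Now $c\leq N-2$. The degree conditions imply $d\geq d_2-1$, so $D\geq\nu(s+1)\geq3$. Consider the numbers $\xi_i$ attached to $m=\delta-1$, so that $d-m=D+1$.

Multiplied by $D+1$, inequality \eqref{nc2} becomes
\[
\xi_{N-2}+D\,\xi_{N-1}\geq0.
\]
As $\xi_{N-2}\geq\xi_{N-1}$, it follows that $\xi_{N-2}\geq0$. We also have
\[
\xi_{N-2}+D\,\xi_N\geq0.
\]
Indeed, if $P_0$ has multiplicity less than $\delta$, then $\xi_N\geq0$ by \eqref{point}. Otherwise, multiply \eqref{nc3} by $D+1$ and use $\xi_N\geq\nu a_0+a_1+(D+1)a_N$. Since $\xi_c\geq\dots\geq\xi_{N-2}\geq0$, we conclude that
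\[
\xi_c+\dots+\xi_N\geq(1-2/D)\,\xi_c\geq0.
\]

If $c\geq2$ and $d\geq d_2$, Lemma \ref{Num} (i) gives $\Sigma>0$. If $c=1$, then $\nu\geq2$ by \ref{prelim}, so $D\geq2s+2$. Hence $1-2/D\geq s/(D+2)$, and Lemma \ref{Num} (ii) gives $\Sigma>0$.

\subsubsection{The case $N\geq3$, $s=1$}\label{sone}
Here $c=N-1$, and $d\geq d_2$ means $D\geq2\nu+1$. If $a_{N-2}>0$, then \eqref{lasttwo} gives $\Sigma\geq a_1+\dots+a_{N-2}>0$. We may therefore assume that $a_{N-2}\leq0$.

If $P_0$ has multiplicity $\delta$, then $Da_{N-1}\geq Da_N\geq-\nu a_0-a_1^+$ by \eqref{nc3}. Since $D\kappa>2\nu$, Corollary \ref{Sum} gives
\[
D\Sigma\geq D\kappa\,(a_0+a_1^+)-2(\nu a_0+a_1^+)>0.
\]

Suppose finally that $P_0$ has multiplicity less than $\delta$. By \eqref{nc2} and \eqref{point},
\[
a_{N-1}\geq-\frac{\nu a_0+a_1+a_{N-2}}{D},\qquad a_N\geq-\frac{\nu+1}{D+1}\,a_0.
\]
Put $\eps:=2$ if $N=3$ and $\eps:=1$ if $N\geq4$, so that $\delta^*=2\eps+2$. Then
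\[
a_1+\dots+a_{N-2}-\frac{a_1+a_{N-2}}{D}\geq\Big(1-\frac{\eps}{D}\Big)a_{N-2}.
\]
For $N=3$ this is an equality. For $N\geq4$ it follows from Corollary \ref{Sum} with $j=1$, since $\kappa\geq1/D$. Moreover $a_{N-2}\geq-a_0/(d-1)$ by Proposition \ref{Ben}, and $\eps<D$. Therefore $\Sigma\geq\varphi\,a_0$, where
\[
\varphi:=1-\frac{\nu}{D}-\frac{\nu+1}{D+1}-\frac{D-\eps}{D(d-1)}.
\]
If $d\geq d_2+1$, then $D\geq2\nu+2$, and $\varphi>1/D-1/(d-1)>0$. If $d=d_2$, then $D=2\nu+1$ and $d-1=3\nu+2$, so
\begin{equation}\label{phi}
\varphi=\frac{\delta^*-\delta}{2(2\nu+1)(3\nu+2)}.
\end{equation}
This gives the three rows with $N\geq3$ and $s=1$, and completes the proof of Theorem \ref{Main}. \qed

\subsection{Variants} The same inequalities give two further criteria.

\subsubsection{} \emph{Assume that $s\leq N-2$, and that at no point of multiplicity $\delta$ is the tangent cone supported on a hyperplane. Then $H$ is stable if $d\geq d_1-1$.} This should be compared with \cite[Theorem 4.1]{Mordant}.

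Indeed, either $P_0$ has multiplicity less than $\delta$, or $f$ has a monomial other than $X_0^\delta$. In both cases $(\delta-1)a_0+a_1+(d-\delta)a_N\geq0$. As $d-\delta-1\geq(s+1)(\delta-1)$, we get
\[
(d-\delta)\Sigma\geq(d-\delta)\kappa\,(a_0+a_1^+)-(s+1)\big((\delta-1)a_0+a_1^+\big)>0.
\]

\subsubsection{} Let $m_j$ be the largest multiplicity of $H$ at the generic point of a linear subspace of dimension $j$, so that $m_0=\delta$. \emph{If $\delta<d$ and}
\[
\sum_{j=0}^s\frac{m_j}{d-m_j}\leq\frac{d-2}{d-1},
\]
\emph{then $H$ is semistable, and it is stable if the inequality is strict.}

Indeed, some monomial of $F$ has degree at most $m_j$ in $X_0,\dots,X_{N-j-1}$. Hence $m_ja_0+(d-m_j)a_{N-j}\geq0$ for $0\leq j\leq s$. It remains to use $a_0+\dots+a_{c-1}\geq\kappa a_0$.

\section{Optimality of the bounds: proof of Theorem \ref{Sharp}}\label{secEx}

In each example below we exhibit a non-constant admissible vector, which need not be ordered, and we compute its sum $\Sigma$. By Proposition \ref{HM}, the hypersurface is not semistable if $\Sigma<0$, and not stable if $\Sigma\leq0$.

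We call a form in a given set of variables \emph{smooth} if the origin is the only common zero of the form and of its partial derivatives. Such forms exist in every positive degree by Bertini's theorem. If the set of variables is empty, we take the zero form. For a coordinate $x$, we write $e_x$ for the point where all the other coordinates vanish.

\begin{lemma}\label{Bert}
Let $F_0$ be a form of degree $d$, let $x$ be a coordinate, and let $1\leq m<d$. For a general form $R$ of degree $d-m$, the hypersurface $(F_0+x^mR=0)$ is smooth outside $(x=0)$.
\end{lemma}

\begin{proof}
In the chart $x=1$, the form $R$ runs over all polynomials of degree at most $d-m$. Being singular at a given point of this chart thus imposes $N+1$ independent affine conditions on $R$, while the point depends on $N$ parameters.
\end{proof}

\subsection{The main family} Let $2\leq m<d$ and $0\leq s\leq N-1$, with $m\geq3$ if $s=N-1\geq1$. Put $c=N-s$, and name the coordinates $x,y_1,\dots,y_{c-1},z_0,\dots,z_s$. Consider
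\begin{equation}\label{family}
F=x^{m-1}(G+xR)+xy_1^{d-1}+B.
\end{equation}
Here $G$ is a smooth form of degree $d-m+1$ in $z_1,\dots,z_s$, and $B$ is a smooth form of degree $d$ in $y_2,\dots,y_{c-1}$. The form $R$ has degree $d-m$ and does not vanish at $e_{z_0}$. We make two conventions. If $c=1$, the last two terms of \eqref{family} are omitted. If $m=2$ and $c\geq2$, we replace $G+y_1^{d-1}$ by a smooth form $A$ of degree $d-1$ in $y_1,z_1,\dots,z_s$, so that $F=x(A+xR)+B$.

\begin{lemma}\label{Fam}
For the hypersurface $H$ defined by \eqref{family}, the set $\Hs\cap(x=0)$ has dimension $s$, and the largest multiplicity of $H$ at a point of $(x=0)$ is $m$. Moreover $H$ is not semistable if
\[
c\geq2\ \text{ and }\ d\leq(m-1)(s+2)+2,\qquad\text{or}\qquad c=1\ \text{ and }\ d\leq(m-1)(s+2)+1.
\]
\end{lemma}

\begin{proof}
The restriction of $F$ to $(x=0)$ is $B$. So a singular point of $H$ on this hyperplane lies in the subspace $\Lambda':=(x=y_2=\dots=y_{c-1}=0)$.

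Suppose that $m=2$ and $c\geq2$. Then $\Hs\cap(x=0)$ is the hypersurface $(A=0)$ of $\Lambda'\simeq\PP_k^{s+1}$. At each of its points, $A+xR$ has order $1$. This follows from $R(e_{z_0})\neq0$ at the point $e_{z_0}$, and from the smoothness of $A$ elsewhere. As $B$ has order at least $d\geq3$ along $\Lambda'$, these points have multiplicity $2$.

In the other cases, $\Hs\cap(x=0)$ is the subspace $\Lambda:=(x=y_1=\dots=y_{c-1}=0)\simeq\PP^s_k$. Indeed, if $c\geq2$, the restriction of $\partial F/\partial x$ to $\Lambda'$ is $y_1^{d-1}$. If $c=1$, then either $x^2$ divides $F$ because $m\geq3$, or $N=1$ and $F=x^mR$. As before, $G+xR$ has order at most $1$ at each point of $\Lambda$, and order exactly $1$ at $e_{z_0}$. The terms $xy_1^{d-1}$ and $B$ have order at least $d>m$ along $\Lambda$. So the largest multiplicity on $\Lambda$ is $m$.

Now give $x$, $y_1$ and $z_0$ the weights $1$, $-1/(d-1)$ and $-m/(d-m)$. Give $z_1,\dots,z_s$ the weight $-(m-1)/(d-m+1)$, and the other $y_i$ the weight $0$. The smallest weight is that of $z_0$, so the monomials of $x^mR$ have non-negative weight. All the other monomials of $F$ have weight $0$. This vector is therefore admissible. With $n:=d-m$, its sum is
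\[
\Sigma=1-\frac mn-\frac{s(m-1)}{n+1}-\frac1{d-1},
\]
where the last term is omitted if $c=1$. This expression increases with $d$, so it suffices to check the largest degree allowed.

If $c\geq2$ and $d=(m-1)(s+2)+2$, then $s(m-1)=n-m$, and
\[
\Sigma=\frac{n-m}{n(n+1)}-\frac1{n+m-1}<0,
\]
because $(n-m)(n+m-1)<n^2$. If $c=1$ and $d=(m-1)(s+2)+1$, then $s(m-1)=n-m+1$, and $\Sigma=m/(n+1)-m/n<0$.
\end{proof}

\subsection{Proof of Part (1)} For $d>\delta$, take \eqref{family} with $m=\delta$ and $R$ general. By Lemmas \ref{Bert} and \ref{Fam}, it has the required invariants, and it is not semistable if $d<\dss$. If $N=1$ and $d=2\delta=\dst-1$, the sum $\Sigma$ computed above is $0$, so it is not stable.

For $d=\delta$, take a smooth form in $c$ of the variables. It defines a cone with singular locus $\PP^s_k$. Giving weight $0$ to these variables and $-1$ to the others shows that it is not semistable. \qed

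\subsection{Proof of Part (2)} By \ref{prelim}, we have $s=0$ if $\delta=2$, and $\delta\geq4$ if $s=N-1\geq2$. We go through the possible cases, writing again $\nu=\delta-2$. To check (NC), we shall use that a product of forms does not define a cone if one of its factors defines a smooth quadric.

\subsubsection{The case $\delta=2$}
A quadric cone with one singular point has degree $d_2-1$ and is not semistable. For $N=2$, the triangle $X_0X_1X_2=0$ has degree $d_2$. It is not stable, since $(1,0,-1)$ is admissible.

\subsubsection{The case $N=2$, $\delta\geq3$}
For $s=1$, take $F=x^{\delta-1}G$, where $G$ defines a smooth curve transverse to $(x=0)$. Then (NC) holds. Give weight $d-\delta+1$ to $x$, and weight $1-\delta$ to the two other coordinates. This vector is admissible and $\Sigma=d-d_2$. We take $d=d_2-1$ and $d=d_2$.

For $s=0$, let $d=d_2=2\delta-1$ and
\[
F=x^{\delta-1}yz^{\delta-1}+xy^{d-1}+x^\delta R,
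\]
with $R$ general. By Lemma \ref{Bert} and a look at $\partial F/\partial x$, the only singular point is $e_z$. Its tangent cone has an equation $x^{\delta-1}(y+\beta x)$ with $\beta\in k$, so (NC) holds. The weights
\[
1,\qquad-\frac1{d-1},\qquad-1+\frac1{(d-1)(\delta-1)}
\]
for $x,y,z$ are admissible, and their sum is negative.

\subsubsection{The case $N\geq3$, $s=0$, $\delta\geq3$}
Let $d=d_2-1=2\nu+2$. In coordinates $x,y_1,\dots,y_{N-1},z$, take
\[
F=x^\nu z^\nu(xy_1+q)+xy_1^{d-1}+B+x^\delta R.
\]
Here $q$ and $B$ are smooth forms in $y_2,\dots,y_{N-1}$, of degrees $2$ and $d$, and $R$ is general. A singular point satisfies $x=0$ by Lemma \ref{Bert}. It then satisfies $y_2=\dots=y_{N-1}=0$ by the smoothness of $B$, and $y_1=0$ by the vanishing of $\partial F/\partial x$. So $e_z$ is the only singular point. Its tangent cone has an equation $x^\nu(xy_1+q+\beta x^2)$, and (NC) holds.

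Give $x$, $y_1$, $z$ the weights $1$, $-1/(d-1)$, $-1$, and the other coordinates the weight $0$. This vector is admissible, and $\Sigma=-1/(d-1)<0$.

\subsubsection{The case $N\geq3$, $s\geq1$}\label{exgen}
Let $d=d_2-1$ if $s\leq N-2$, and $d=d_2-2$ if $s=N-1$. Put $m:=\delta-1$. In both cases $d\geq2\delta-1$, that is, $d-m\geq\delta$. Take \eqref{family} with $R$ general among the forms of degree $d-m$ that vanish to order at least $\delta$ at $e_x$. Then $R(e_{z_0})\neq0$. By Lemma \ref{Fam}, the hypersurface $H$ is not semistable, its singular locus meets $(x=0)$ in dimension $s$, and its multiplicities on $(x=0)$ are at most $\delta-1$.

Consider the chart $x=1$, with origin $e_x$. The terms of $F$ other than $R$ have degree greater than $\delta$. Hence $e_x$ has multiplicity $\delta$, and its projective tangent cone is smooth.

Let $Q$ be another point of the chart, and choose an affine hyperplane through $Q$ that avoids the origin. The homogeneous polynomials of degree $\delta$ restrict on this hyperplane to all the polynomials of degree at most $\delta$. So being singular at $Q$ imposes at least $N$ independent conditions on $R$, and having multiplicity at least $3$ imposes at least $\binom{N+1}2>N$. For general $R$, the singular points of the chart other than $e_x$ are therefore finitely many double points. Thus $H$ has the required invariants and satisfies (NC).

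\subsubsection{The case $N\geq3$, $s=1$, $\delta\geq\delta^*$}
Besides \ref{exgen}, we need an example of degree $d=d_2=3\nu+3$. Here $\nu\geq2$. In coordinates $x,y_1,\dots,y_{N-2},z_0,z_1$, take
\[
F=x^{\nu+1}G(z_0,z_1)+x^\nu q\,z_1^{2\nu+1}+xy_1^{d-1}+B+x^\delta R.
\]
The binary form $G$ has degree $2\nu+2$, has simple roots, and is not divisible by $z_1$. The form $B$ is smooth of degree $d$ in $y_2,\dots,y_{N-2}$, and $R$ is general. We take $q=y_1^2$ if $N=3$. If $N\geq4$, we take $q=y_1y_2+q'$, with $q'$ a smooth quadratic form in $y_3,\dots,y_{N-2}$.

As in the previous cases, the singular locus is the line $(x=y_1=\dots=y_{N-2}=0)$. The multiplicity on this line is $\delta-1$, except at the roots of $G$. At such a root, set $z_1=1$, and let $t$ be an affine coordinate on the line centred at the root. The tangent cone has an equation $x^\nu(\alpha xt+\beta x^2+q)$ with $\alpha\neq0$. So these points have multiplicity $\delta$, and (NC) holds.

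With $\eps$ as in \ref{sone}, give $x,y_1,z_0,z_1$ the weights
\[
1,\qquad-\frac1{d-1},\qquad-\frac12,\qquad-\frac1{2\nu+1}\Big(\nu-\frac{\eps}{d-1}\Big),
\]
and the other coordinates the weight $0$. All the weights are at least $-1/2$, and the monomials of $q$ have weight at least $-\eps/(d-1)$. So this vector is admissible. Its sum is the number $\varphi$ of \eqref{phi}, which is zero if $\delta=\delta^*$ and negative if $\delta>\delta^*$.

This completes the proof of Theorem \ref{Sharp}. \qed

\subsection{Optimality of condition \eqref{isolA}}\label{SharpIsol}
Let $2\leq m<d$ and $2\leq2\rho\leq N$. In coordinates $x_1,\dots,x_\rho,y_1,\dots,y_{N-\rho},z$, take
\[
F=x_1y_1^{d-1}+\dots+x_\rho y_\rho^{d-1}+B+R.
\]
Here $B$ is a smooth form of degree $d$ in $y_{\rho+1},\dots,y_{N-\rho}$, and $R$ is a general form of degree $d$ in the ideal $(x_1,\dots,x_\rho)^m$. Arguing as above, we see that the only singular point is $P=e_z$, with $\delta_P=m$ and $\rho_P=\rho$.

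Give the $x_i$ the weight $1$, give $y_1,\dots,y_\rho$ the weight $-1/(d-1)$, give $z$ the weight $-m/(d-m)$, and give the remaining coordinates the weight $0$. This vector is admissible, and $\Sigma=\rho\kappa-m/(d-m)$. So $H$ is not semistable if \eqref{isolA} fails, and it is not stable if \eqref{isolA} is an equality.

\section{Appendix: comparison with the criteria of Lee and Park}

Let $k=\mathbb C$ and $d\geq3$. Park \cite[Theorem A]{Park} proved that $H$ is semistable if its minimal exponent $\widetilde\alpha(H)$ is at least $(N+1)/d$, and stable if the inequality is strict. Since the log canonical threshold of $H$ is $\min(\widetilde\alpha(H),1)$, this contains Lee's criterion \cite{Lee}. The minimal exponent is not determined by $\delta$ and $s$, and Park's theorem covers hypersurfaces that Theorem \ref{Main} does not. The following example shows that the converse also happens.

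Let $N\geq2$ and $e\geq3$. Let $A$ and $B$ be forms of degrees $e$ and $2$ that define smooth hypersurfaces meeting transversally. For general $t\in\mathbb C$, the hypersurface
\[
H=(A^2+tB^e=0)
\]
has degree $d=2e$. By Bertini's theorem it is singular exactly along $(A=B=0)$, where it has the local equation $u^2+v^e=0$. Thus $\delta=2$, $s=N-2$ and $\widetilde\alpha(H)=1/2+1/e$.

For this hypersurface, the criteria of Lee and Park require $d\geq2N-2$. He's criterion requires $d\geq2N+1$, and Mordant's requires $d\geq2N+2$. Theorem \ref{Main} shows that $H$ is stable as soon as $d\geq N+3$.

\end{document}
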